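# The least power of breathers for the discrete nonlinear Schrödinger equation with nonlinear hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least power $P_*$ of a breather of frequency $\Omega$ in the $N$-dimensional Schrödinger lattice with linear coupling $\epsilon$, nonlinear hopping $\alpha$ and on-site nonlinearity $\beta|\psi|^{2\sigma}\psi$. It is governed by the function $\Phi(P)=\max\{\beta P^\sigma,\ \alpha P/2+\beta(P/2)^\sigma\}$. Every breather satisfies $\Phi(P)\ge\Omega$. This bound is optimal, and it replaces the bound $2\alpha NP+\beta P^\sigma\ge\Omega$ of Karachalios, Sánchez-Rey, Kevrekidis and Cuevas. Moreover, $\Phi(P_*)$ is asymptotic to $\Omega+2N\epsilon$ as $\Omega/\epsilon+N\to\infty$, uniformly in $\alpha$ and $\beta$. For the cubic lattice, $\Phi(P_*)=\Omega+2N\epsilon+O(\epsilon\sqrt N)$ at all frequencies and couplings and in all dimensions, and the order of the error is optimal. In one dimension we also find the asymptotics of $P_*$ at the band edge.

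## I. Introduction

Discrete nonlinear Schrödinger (DNLS) equations describe light in waveguide arrays and condensates in optical lattices [2]. In both settings one wants to know how much power is needed to sustain a localized oscillation. We address this question for the lattice with nonlinear hopping studied in [1],

$$
\mathrm i\dot\psi_n+\epsilon(\Delta_d\psi)_n+\alpha\psi_n\sum_{m\in S_n}|\psi_m|^2+\beta|\psi_n|^{2\sigma}\psi_n=0. \tag{1.1}
$$

Here $S_n$ is the set of the $2N$ neighbors of $n$, $(A\psi)_n=\sum_{m\in S_n}\psi_m$, and $\Delta_d=A-2N$. The lattice is either $\mathbb Z^N$ or a box $\{\max_j|n_j|\le K\}$, $K\ge1$, with Dirichlet conditions. The hopping term arises in quantum lattices and in reductions of anharmonic chains; see [1] for references. Unless stated otherwise, $\epsilon,\sigma>0$, $\alpha,\beta\ge0$ and $\alpha+\beta>0$.

A *breather* is a nonzero solution $\psi_n=e^{\mathrm i\Omega t}\phi_n$, $\Omega>0$, with finite power $P=\sum_n|\phi_n|^2$. Its profile solves

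$$
D\phi-\epsilon A\phi=V[\phi]\phi,\qquad D=\Omega+2N\epsilon,\qquad V[\phi]=\alpha A|\phi|^2+\beta|\phi|^{2\sigma}. \tag{1.2}
$$

We write $P_*$ for the infimum of the powers of all breathers of frequency $\Omega$ on $\mathbb Z^N$.

The principal estimate of [1, Theorem II.3] is

$$
2\alpha NP+\beta P^\sigma\ge\Omega+\mu_1, \tag{1.3}
$$

where $\mu_1$ is the lowest eigenvalue of $-\epsilon\Delta_d$ in the box. On $\mathbb Z^N$, where we put $\mu_1=0$, a contraction argument gives a similar bound with larger coefficients [1, Theorem III.1]. The authors note that their bounds are not sharp thresholds. Cheng [3] later constructed ground states on $\mathbb Z$ and obtained (1.3) there. We know of no improvement of (1.3) that captures the hopping term correctly. For $\alpha=0$, the bound goes back to [4], and frequency-independent excitation thresholds are studied in [5, 6, 7].

Our aim is to locate the true threshold. Set

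$$
\Phi(P)=\max\Big\{\beta P^\sigma,\ \frac{\alpha P}{2}+\beta\Big(\frac P2\Big)^{\sigma}\Big\},\qquad \eta=\frac{\epsilon\sqrt N}{D}<\frac1{2\sqrt N}.
$$

The two entries of $\Phi$ correspond to one excited site and to two equally excited neighbors. The parameter $\eta$ is small for weak coupling, for high frequency, and for *every* frequency in high dimension.

We first show that the left side of (1.3) can be replaced by $\Phi(P)$, and by nothing smaller. We then prove, for small $\eta$,

$$
1-C\eta\le\frac{\Phi(P_*)}{\Omega+2N\epsilon}\le1+C\eta^{2/3},
$$

with $C$ depending only on $\sigma$. No smallness is needed if $\sigma\ge1$ and $N\ge3$. For the cubic lattice we obtain, for all parameters and with an absolute implied constant,

$$
P_*=\frac{\Omega+2N\epsilon+O(\epsilon\sqrt N)}{\gamma},\qquad \gamma=\max\Big\{\beta,\frac{\alpha+\beta}2\Big\}. \tag{1.4}
$$

Thus the least power grows linearly with $N$, whereas for $\alpha>0$ the bound (1.3) on $\mathbb Z^N$ decays like $1/N$.

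The lower bounds rest on the bipartite structure of the lattice. They use the bipartite case of the Motzkin–Straus inequality [8] and an argument of Birman–Schwinger type. The upper bounds start from uncoupled configurations, as in MacKay and Aubry [9]. These configurations may be degenerate, so we use Schauder's theorem, which was applied to other breather problems in [10].

Section II contains the optimal form of (1.3), and Section III the two-sided estimates. Section IV examines their sharpness and compares them with [1]. Section V collects our conclusions.

*Preliminaries.* Sequences on a box are extended by zero. The $\ell^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$. We write $\rho=|\phi|^2$ and

$$
Q(\phi)=DP-\epsilon(A\phi,\phi),\qquad F_1=\alpha(A\rho,\rho),\qquad F_2=\beta\sum_n\rho_n^{\sigma+1},\qquad F=F_1+F_2 .
$$

Every breather satisfies $Q=F$. The sites split into two classes according to the parity of $\sum_jn_j$, and every bond joins the two classes. Given $\phi$, we name the classes $X_1,X_2$ so that their powers satisfy $P_1\ge P_2$. Unless indicated otherwise, the constants $c,C>0$ and those in $O(\cdot)$ depend on $\sigma$ only.

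## II. Finite dimensional lattices

The arguments of this section allow $\epsilon=0$. They apply without change to $\mathbb Z^N$.

### A. The focusing case $\alpha,\beta\ge0$

**Lemma II.1.** *For a breather, put $\lambda=\min\{D,Q/P\}$. Then*

$$
\Omega+\mu_1\le\lambda\le\sup_{n\in X_1}V_n .
$$

**Proof:** We have $Q\ge(\Omega+\mu_1)P$. A one-site test function gives $\mu_1\le2N\epsilon$, and the first inequality follows. Now multiply (1.2) by $\bar\phi_n$, sum over $X_1$ only, and take real parts. Each bond has exactly one end in $X_1$, so

$$
\sum_{n\in X_1}V_n\rho_n=DP_1-\frac\epsilon2(A\phi,\phi)=\frac Q2+\frac D2(P_1-P_2)\ge\lambda P_1.\qquad\diamond
$$

**Theorem II.2.** *Let $\sigma>0$ and $N\ge1$.*

*A. Every breather satisfies*

$$
\Phi(P)\ge\lambda\ge\Omega+\mu_1. \tag{2.1}
$$

*B. If $\epsilon=0$, then for each $\Omega>0$ there is a breather with $\Phi(P)=\Omega$.*

**Proof:** A. Suppose $\sigma\ge1$. On $X_1$ we have $V_n\le\alpha P_2+\beta P_1^\sigma$. The function $t\mapsto\alpha(P-t)+\beta t^\sigma$ is convex on $[P/2,P]$, and its end values are the two entries of $\Phi(P)$. Lemma II.1 now gives (2.1).

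Suppose $\sigma<1$, and write $P_{1,2}=P(1\pm\sqrt t)/2$ with $0\le t\le1$. Then

$$
\lambda P\le F\le2\alpha P_1P_2+\beta\big(P_1^{\sigma+1}+P_2^{\sigma+1}\big)
=\frac{\alpha P^2}2(1-t)+2\beta\Big(\frac P2\Big)^{\sigma+1}\sum_{j\ge0}\binom{\sigma+1}{2j}t^j .
$$

The binomial coefficients are nonnegative because $1<\sigma+1<2$. The right side is therefore convex in $t$, and the larger of its end values is $P\Phi(P)$.

B. For $\epsilon=0$, one excited site is a solution if $\beta P^\sigma=\Omega$. Two equally excited neighbors form a solution if $\alpha P/2+\beta(P/2)^\sigma=\Omega$. The smaller of these powers solves $\Phi(P)=\Omega$. $\diamond$

**Remark II.3.** (Cubic nonlinearity.) For $\sigma=1$ we have $\Phi(P)=\gamma P$, so (2.1) improves (1.3) by the factor $(2\alpha N+\beta)/\gamma$. This factor is $2N+1$ for $\alpha=\beta$ and $4N$ for $\beta=0$.

### B. The defocusing case $\alpha,\beta\le0$

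Consider solutions $e^{-\mathrm i\Omega t}\phi_n$ with $\Omega>4N\epsilon$. Changing the sign of $\phi$ on one parity class gives (1.2) with parameters $|\alpha|,|\beta|$ and frequency $\Omega-4N\epsilon$. All results of this paper carry over under this substitution.

## III. Infinite lattices $\mathbb Z^N$, $N\ge1$

The operator $B=\epsilon A/D$ has the symbol $\xi(k)=(2\epsilon/D)\sum_j\cos k_j$, and $\max|\xi|<1$. Let $\langle\cdot\rangle$ denote the mean over the torus, and define

$$
Y=\frac{\xi^2}{1-\xi^2},\qquad q=\frac{\langle\xi^2Y\rangle}{\langle Y\rangle}=1-\frac{\langle\xi^2\rangle}{\langle Y\rangle}.
$$

Note that $\langle\xi^2\rangle=2\eta^2$. For $N=1$ we have $\langle Y\rangle=(1-4\eta^2)^{-1/2}-1$, and hence

$$
q=1-\frac{\varsigma(1+\varsigma)}2,\qquad \varsigma=\frac{\sqrt{\Omega(\Omega+4\epsilon)}}{D}. \tag{3.1}
$$

**Theorem III.1.** *A. Let $\sigma\ge1$. Every breather, on $\mathbb Z^N$ or on a box, satisfies*

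$$
\Phi(P)\ge D(1-\sqrt q),\qquad\text{and}\qquad q\le\min\Big\{12\eta^2,\frac3{N+1}\Big\}. \tag{3.2}
$$

*B. For every $\sigma>0$ there are $\eta_0,C>0$, depending only on $\sigma$, such that*

$$
1-C\eta\le\frac{\Phi(P_*)}D\le1+C\eta^{2/3}\qquad\text{if }\eta\le\eta_0. \tag{3.3}
$$

*If $\sigma\ge1$ and $N\ge3$, the condition $\eta\le\eta_0$ can be dropped.*

*C. Let $\sigma=1$. There is an absolute constant $C$ such that, for all $N\ge1$ and $\epsilon,\Omega>0$,*

$$
-2\epsilon\sqrt{3N}\le\gamma P_*-(\Omega+2N\epsilon)\le C\epsilon\sqrt N. \tag{3.4}
$$

The proof occupies the rest of this section.

### A. Lower bounds: Green's function method

**Lemma III.2.** *We have $q\le12\eta^2/(1+4\eta^2)$. For each $1\le r<\infty$ there are $\eta_r,C_r>0$, depending only on $r$, such that*

$$
\|\xi\|_{L^r}+\|\xi/(1-\xi)\|_{L^r}\le C_r\eta\qquad\text{if }\eta\le\eta_r .
$$

**Proof:** We have $-\Delta_k\xi=\xi$. By the Cauchy–Schwarz inequality,

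$$
|\nabla\xi|^2=4\eta^2\Big(1-\frac1N\sum_j\cos^2k_j\Big)\le4\eta^2(1-\xi^2).
$$

For smooth increasing $f$ on $(-1,1)$, integration by parts therefore gives

$$
\langle\xi f(\xi)\rangle\le4\eta^2\big\langle(1-\xi^2)f'(\xi)\big\rangle .
$$

For $f=\xi^3/(1-\xi^2)$ we have $(1-\xi^2)f'=3Y-\xi^2Y$. Thus $q\le4\eta^2(3-q)$, which is the first claim.

For $f=\xi^{2j-1}(1-\xi^2)^{-j}$ we obtain

$$
\langle Y^j\rangle\le4\eta^2\big[(2j-1)\langle Y^{j-1}\rangle+2j\langle Y^j\rangle\big].
$$

By induction, $\langle Y^j\rangle\le(16j\eta^2)^j$ whenever $16j\eta^2\le1$. The second claim follows from $|\xi|\le\sqrt Y$ and $|\xi/(1-\xi)|\le\sqrt Y+2Y$. $\diamond$

Let $\zeta=1_{S_0}/\sqrt{2N}=B\delta_0/\|B\delta_0\|$, and suppose that $f(B)$ has nonnegative entries. Its compression to $S_0$ is symmetric, and it has constant row sums by lattice symmetry. Its norm is therefore $(f(B)\zeta,\zeta)$. By translation,

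$$
\|1_{S_n}f(B)1_{S_n}\|=\frac{\langle\xi^2f(\xi)\rangle}{\langle\xi^2\rangle}. \tag{3.5}
$$

**Proof of Theorem III.1 A:** The bound on $q$ follows from Lemma III.2 and $4\eta^2<1/N$. Put

$$
x=\max_{n\in X_2}(A\rho)_n\le P_1,\qquad y=\max_{n\in X_1}(A\rho)_n\le P_2,\qquad m=x+y .
$$

Then $\rho\le x$ on $X_1$ and $\rho\le y$ on $X_2$. We claim that

$$
\lambda P\le m\,\Phi(P). \tag{3.6}
$$

If $x\ge y$, Lemma II.1 and convexity give $\lambda\le\alpha y+\beta x^\sigma\le\Phi(m)$. Since $\Phi(t)/t$ is nondecreasing, (3.6) follows.

If $x<y$, then $x<y\le P/2$. In this case

$$
F_1\le2\alpha\min\{P_1y,P_2x\}\le2\alpha\sqrt{P_1P_2xy}\le\frac{\alpha P}2\,m,
$$

$$
F_2\le\beta(P_1x^\sigma+P_2y^\sigma)\le\beta\frac P2(x^\sigma+y^\sigma)\le\beta\Big(\frac P2\Big)^\sigma m .
$$

Now (3.6) follows from $\lambda P\le F$.

Next, $m=\|1_Z\phi\|^2$, where $Z=S_n\cup S_{n'}$ for some $n,n'$ of opposite parity. Hence

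$$
m\le\|1_Z(1-B)^{-1}1_Z\|\,Q/D .
$$

Write $(1-B)^{-1}=M+BM$ with $M=(1-B^2)^{-1}$. The first term preserves parity and the second reverses it. By (3.5), the two diagonal blocks of the compression to $Z$ have norm $1/(1-q)$. Again by (3.5), the off-diagonal blocks have norm at most

$$
\|1_{S_n}BM^{1/2}\|\,\|M^{1/2}1_{S_{n'}}\|=\frac{\sqrt q}{1-q}.
$$

Therefore $m\le Q/[D(1-\sqrt q)]$. If $\lambda=Q/P$, this and (3.6) give (3.2). If $\lambda=D$, then (2.1) suffices. $\diamond$

The next lemma shows that the linear coupling is a perturbation of size $\eta$, even when $\|B\|$ is close to 1. Put

$$
T=B(1-B)^{-1},\qquad R(\phi)=T\big(V[\phi]\phi\big).
$$

**Lemma III.3.** *Let $\sigma>0$ and let $\eta$ be small. Every $\phi\in\ell^2$ of power $P$ satisfies $\|R(\phi)\|\le C\eta\,\Phi(P)\sqrt P$. Every breather, on $\mathbb Z^N$ or on a box, satisfies*

$$
|Q-DP|\le C\eta\,\Phi(P)P. \tag{3.7}
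$$

**Proof:** Regard $W=A\rho=\sum_n\rho_n1_{S_n}$ as a multiplication operator. By (3.5) and Lemma III.2,

$$
\|TW^{1/2}\|^2=\|TWT\|\le P\,\|1_{S_0}T^21_{S_0}\|=P\,\frac{\langle\xi^4(1-\xi)^{-2}\rangle}{2\eta^2}\le C\eta^2P .
$$

Since $\|W^{1/2}\phi\|\le P$, we obtain $\|TW\phi\|\le C\eta P^{3/2}$.

For the on-site term, let $s=\min\{\sigma,1/2\}$ and $p=2/(1+2s)$. The inequalities of Hölder and Hausdorff–Young give

$$
\|T(|\phi|^{2\sigma}\phi)\|\le\|\xi/(1-\xi)\|_{L^{1/s}}\,\big\||\phi|^{2\sigma+1}\big\|_{\ell^p}\le C\eta P^{\sigma+1/2},
$$

because $p(2\sigma+1)\ge2$. The first claim follows from $\alpha P+\beta P^\sigma\le3\Phi(P)$.

A breather satisfies $D(1-B)|\phi|\le V|\phi|$ on all of $\mathbb Z^N$. Applying $T$, whose entries are nonnegative, gives $\epsilon A|\phi|\le R(|\phi|)$. This proves (3.7). $\diamond$

By (2.1) and (3.7), $\Phi(P)\ge\lambda\ge D-C\eta\Phi(P)$. This proves the lower bound in (3.3).

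### B. Upper bounds for small $\eta$: Fixed point method

**Proposition III.4.** *Let $\sigma>0$ and let $\eta$ be small. There is a breather with $\Phi(P)\le D(1+C\eta^{2/3})$.*

**Proof:** Dividing (1.2) by $D$ and rescaling $\phi$, we may assume that

$$
D=1,\qquad \Phi(1)=\max\{\beta,\ \alpha/2+2^{-\sigma}\beta\}=1 .
$$

This leaves $\eta$ unchanged, and now $\alpha\le2$ and $\beta\le1$. It suffices to find a breather with $P=1+O(\eta^{2/3})$. Since $(1-B)^{-1}=1+T$, equation (1.2) is equivalent to

$$
(1-V_n)\phi_n=R_n,\qquad n\in\mathbb Z^N. \tag{3.8}
$$

By Lemma III.3, $\|R\|\le C_0\eta$ for $\|\phi\|\le2$. All sequences used below lie in this ball.

*The scheme.* Choose $\kappa>0$, a finite set $Z$, and a finite group of lattice symmetries preserving $Z$. We consider real invariant sequences of the form $\phi=\varphi(s,t)+r$. The core $\varphi$ is supported in $Z$ and depends continuously on $(s,t)$ in a rectangle $J_1\times J_2$. The tail $r$ vanishes on $Z$ and satisfies $\|r\|\le C_0\eta/\kappa$.

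We write (3.8) on $Z$ as $g_1=g_2=0$, and let $\pi_i$ be the nearest-point projection onto $J_i$. The map

$$
(s,t,r)\mapsto\Big(\pi_1(s-g_1),\ \pi_2(t-g_2),\ \Big(\frac{R_n}{\max\{1-V_n,\kappa\}}\Big)_{n\notin Z}\Big)
$$

sends its convex, weakly compact domain into itself. It is weakly continuous, because weak convergence on bounded subsets of $\ell^2$ is pointwise convergence and $T$ is bounded. By the Schauder–Tychonoff theorem it has a fixed point.

At that point $g_1=0$, unless $s$ is the right end of $J_1$ and $g_1<0$, or $s$ is the left end and $g_1>0$. The same holds for $g_2$. It remains to exclude these alternatives and to check that $1-V_n\ge\kappa$ outside $Z$.

Put $U_n=V_n+R_n/\phi_n-1$, and let $e=(1,0,\dots,0)$. In what follows $L=L(\sigma)$ is first chosen large, and then $\eta$ is taken small.

*Case 1 (one site): $\beta=1$.* Take $Z=\{0\}\cup S_0$, all symmetries fixing $0$, $\kappa=1/2$, and

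$$
\varphi=\sqrt s\,\delta_0+t\zeta,\qquad J_1=[1/2,2],\qquad J_2=[-\sqrt z,\sqrt z].
$$

Here $z\in\{z_0,2z_0\}$, with $z_0=L\eta^{2/3}$, is chosen so that

$$
|\chi(z)|\ge cz_0,\qquad\text{where }\ \chi(z)=1-\alpha(1-\alpha z)^{1/\sigma}-\Big(\frac z{2N}\Big)^\sigma .
$$

Such a choice exists. If $\sigma<1$, then $\alpha\le2(1-2^{-\sigma})<1$, so $\chi\ge c$ near $0$. The same is true if $\alpha\le3/4$. In the remaining case $\chi'\ge c$ near $0$ (for $\sigma=1$ we have $\chi'\ge9/16-1/2$), so one of the two values works.

Let

$$
g_1=U_0=s^\sigma+\alpha t^2-1+O(\eta),\qquad g_2=\operatorname{sign}\chi(z)\,\big[(1-V_e)t-(R,\zeta)\big].
$$

The function $g_1$ is negative at $s=1/2$ and positive at $s=2$. At the fixed point, therefore, $g_1=0$ and $s=(1-\alpha t^2)^{1/\sigma}+O(\eta)$.

Since $V_e=\alpha s+(t^2/(2N))^\sigma+O(\eta^2)$, the bracket in $g_2$ then equals $\chi(t^2)t+O(\eta)$. If $t=\pm\sqrt z$, we get $\pm g_2\ge(cL^{3/2}-C)\eta>0$. Hence $g_2=0$.

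Outside $Z$ we have $V_n\le2(z+\|r\|^2)+\|r\|^{2\sigma}\le1/2$. Finally, $P=s+t^2+\|r\|^2=1+O(\eta^{2/3})$.

*Case 2 (a star): $\alpha/2+2^{-\sigma}\beta=1$ and $\beta\le L\eta^{2/3}$.* Keep $Z$ and the group. Take $\kappa=1/4$, $\varphi=\sqrt s\,\delta_0+\sqrt t\,\zeta$ and $J_1=J_2=[2/5,3/5]$. Let

$$
g_1=U_e=2s-1+O(\beta+\eta),\qquad g_2=U_0=2t-1+O(\beta+\eta).
$$

Both vanish at the fixed point, so $s,t=1/2+O(\beta+\eta)$ and $P=1+O(\eta^{2/3})$. A site outside $Z$ has at most $\min\{2,N\}$ neighbors in $S_0$. There $V_n\le\alpha t/2+O(\beta+\eta)\le3/4$.

*Case 3 (a bond): $\alpha/2+2^{-\sigma}\beta=1$ and $\beta>L\eta^{2/3}$.* Take $Z=\{0,e\}$, the reflection exchanging its two sites, $\kappa=2^{-\sigma-1}\beta$, $\varphi=\sqrt s\,1_Z$ and $J_1=[1/4,3/4]$. The variable $t$ is absent. We have $\|r\|^2\le C\eta^{2/3}/L^2\le C\beta/L^3$ and

$$
g_1=U_0=\alpha s+\beta s^\sigma-1+O(\eta+\|r\|^2).
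$$

The function $\alpha s+\beta s^\sigma$ equals 1 at $s=1/2$ and has slope at least $c$ on $J_1$. Thus $g_1=0$, $s=1/2+O(\eta+\|r\|^2)$, and $P=1+O(\eta^{2/3})$.

A site outside $Z$ has at most one neighbor in $Z$. At such a site,

$$
1-V_n\ge2^{-\sigma}\beta-C(\eta+\|r\|^2)-\beta\|r\|^{2\sigma}\ge\kappa
$$

for $L$ large and $\eta$ small. $\diamond$

### C. Upper bounds at all frequencies for $N\ge3$, $\sigma\ge1$

In the standard cubic lattice with $N=3$, the power of small-amplitude breathers diverges as $\Omega\to0$ [5, 12]. We therefore use another family, concentrated on a unit cube with alternating signs. For $\alpha=0$, octupoles were found numerically in [11].

**Proposition III.5.** *Let $N\ge3$ and $\sigma\ge1$. For all $\epsilon,\Omega>0$ there is a breather with $\Phi(P)\le C(N,\sigma)D$.*

**Proof:** We use sequences that are symmetric under permutations of the coordinates and odd under each reflection $n_j\mapsto-1-n_j$. They are determined by their values on $\mathcal O=\{n:n_j\ge0\text{ for all }j\}$.

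*Step 1: a barrier.* Put $d=2N-1$, $b=9/(10N)$ and $\ell=\sum_jn_j$. Define $w$ on $\mathcal O$ by $w_0=1$ and

$$
w_n=\frac b3\binom{\ell+d-1}{d}^{-1}\prod_j(2n_j+1),\qquad \ell\ge1 .
$$

For $1\le\ell\le N$, the product is at most $3^\ell$. Hence $w_n\le W_\ell$, where $W_1=b$ and $W_{\ell+1}/W_\ell=3\ell/(\ell+d)<1$ for $\ell<N$. In particular, $W_2\le b/2$ and $W_N\le W_3\le3b/7$.

For $\ell=N+t$ with $t\ge0$, the inequality of arithmetic and geometric means gives

$$
w_n\le W_N\Big(1+\frac{2t}{3N}\Big)^N\prod_{i=N}^{3N-2}\Big(1+\frac ti\Big)^{-1}
\le W_N\Big(1+\frac{2t}{3N}\Big)^{-1}\Big(1+\frac t{3N}\Big)^{2-N}=:W_{N+t}.
$$

In the second step we applied the convexity of $i\mapsto\log(1+t/i)$ to the factors with $N\le i\le2N$. Thus $W_\ell$ is nonincreasing and decays like $\ell^{1-N}$, so $w\in\ell^2$. Moreover,

$$
W_{N+t}\le\frac{3b}{7\omega_t},\qquad \omega_t=\Big(1+\frac{2t}{3N}\Big)\Big(1+\frac t{3N}\Big).
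$$

*Step 2: its Laplacian.* Let $m_n=(-\Delta_dw)_n/w_n$. For $\ell=1$,

$$
m_n=3N-1-\frac1b-\frac{9N-4}{6N}=\frac{17N}9-\frac52+\frac2{3N}.
$$

For $\ell\ge2$, put $p=d/(\ell+d)$ and $p'=d/(\ell-1)$. Then $m_n=\sum_j\tau(n_j)$, where

$$
\tau(0)=3p,\qquad \tau(i)=p-p'+\frac{2(p+p')}{2i+1}\quad(i\ge1).
$$

This sequence is convex, since $\tau(0)-2\tau(1)+\tau(2)=(16p+p')/15>0$. Jensen's inequality for its piecewise linear interpolant yields

$$
m_n\ge\frac d3\Big(\frac{9N-4\ell}{\ell+d}-\frac\ell{\ell-1}\Big)\quad(2\le\ell\le N),\qquad
m_n\ge\frac{2N^2d(N-2)}{(\ell+d)(\ell-1)(2\ell+N)}\quad(\ell>N).
$$

The first expression is at least $25/21$ at $\ell=2$ and at least $5/8$ at $\ell=N$. Its derivative in $\ell$ can change sign only from positive to negative, so it is at least $5/8$ in between. At $\ell=N+1+t$, the second expression is at least $\frac{10}{33}\omega_t^{-2}$, because $1+t/N\le\omega_t$.

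*Step 3: comparison with the nonlinearity.* Let $\mathcal K$ be the set of sequences $v$ with the above symmetries, $v_0=1$, and $0\le v\le w$ on $\mathcal O$. It is convex and compact in $\ell^2$. For $v\in\mathcal K$, put $\nu=v_e\le b$ and define $a>0$ by

$$
\alpha aN(1+\nu^2)+\beta a^\sigma=\Omega+\epsilon N(3-\nu). \tag{3.9}
$$

This is equation (1.2) at the origin for $\phi=\sqrt a\,v$. Since $\sigma\ge1$ and $|v|\le1$, at the other sites of $\mathcal O$ we have

$$
V_n[\sqrt a\,v]\le\big[\Omega+\epsilon N(3-\nu)\big]\theta_n,\qquad \theta_n=\max\Big\{\frac{(Av^2)_n}{N(1+\nu^2)},\ v_n^2\Big\}.
$$

Note that $Nb^2\le0.27$. For $\ell\ge2$ we have $\theta_n\le W_{\ell-1}^2+W_{\ell+1}^2$. For $\ell=1$ we have $(Av^2)_n\le1+(N-1)\nu^2+NW_2^2$, so

$$
N\theta_n\le1.07+(N-2)\nu^2\le1.34 .
$$

Thus $\theta_n\le1$ in all cases. These estimates and Step 2 give the following table; its first row also uses $3\nu^2\le\nu$.

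| Level | Upper bound for $N(3-\nu)\theta_n$ | Lower bound for $m_n$ |
|---|---|---|
| $\ell=1$, $N=3$ | $3.21$ | $61/18$ |
| $\ell=1$, $N\ge4$ | $4.02$ | $5$ |
| $\ell=2$ | $0.96$ | $25/21$ |
| $3\le\ell\le N$ | $0.41$ | $5/8$ |
| $\ell=N+1+t$ | $0.298\,\omega_t^{-2}$ | $\frac{10}{33}\,\omega_t^{-2}$ |

Consequently $V[\sqrt a\,v]\,w\le(\Omega-\epsilon\Delta_d)w$ on $\mathcal O\setminus\{0\}$.

*Step 4: the fixed point.* Define $\tilde v$, with the same symmetries, by $\tilde v_0=1$ and

$$
(\Omega-\epsilon\Delta_d)\tilde v=V[\sqrt a\,v]\,v\qquad\text{on }\mathcal O\setminus\{0\}.
$$

On $\ell^2(\mathcal O\setminus\{0\})$ this operator has diagonal entries at least $D$ and off-diagonal part $-\epsilon A$. By the Neumann series it has a bounded inverse with nonnegative entries. Step 3 then gives $0\le\tilde v\le w$.

The continuous map $v\mapsto\tilde v$ therefore has a fixed point in $\mathcal K$, and $\sqrt a\,v$ is a breather. Its power is at most $a\|w\|^2$, where $\|w\|$ depends only on $N$. By (3.9), $\Phi(a)\le3D/2$. Hence $\Phi(P)\le\frac32\|w\|^{2\sigma}D$. $\diamond$

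If $\eta>\eta_0$, then $N<1/(4\eta_0^2)$. In that range the constant of Proposition III.5 depends on $\sigma$ only. Together with (3.2), this completes the proof of Theorem III.1 B.

### D. The cubic nonlinearity

We need the ground states given by Nehari's method; see [3] for $N=1$. Put $I=\frac12F_1+\frac\sigma{\sigma+1}F_2$.

**Lemma III.6.** *For every $\sigma>0$, the functional $I$ attains its minimum over $\{u\ne0:Q(u)\le F(u)\}$ at a nonnegative breather.*

**Proof:** Take a minimizing sequence $u^j\ge0$. It is bounded, because $\Omega P\le F\le CI$. Every admissible $u\ge0$ satisfies

$$
\Omega\le2N\alpha\sup_{n,\ m\in S_n}u_nu_m+\beta\sup_nu_n^{2\sigma}.
$$

After translations, a subsequence therefore converges pointwise to some $u$ with $I(u)>0$.

Each $G\in\{Q,F_1,F_2\}$ splits as $G(u^j)=G(u)+G(u^j-u)+o(1)$. This is the Brezis–Lieb property [13], which follows here by approximating $u$ with finitely supported sequences. If $Q(u)>F(u)$, then $u^j-u$ is admissible for large $j$, and its value of $I$ lies below the infimum. This is impossible, so $u$ is a minimizer. Scaling shows that $Q(u)=F(u)$.

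Finally, $I'(u)u=2F_1+2\sigma F_2=-(Q-F)'(u)u>0$. The Lagrange multiplier rule thus gives $(I+Q-F)'(u)=0$, which is (1.2). $\diamond$

**Proof of Theorem III.1 C:** The lower bound follows from (3.2). Let $\phi$ be the ground state. For $\sigma=1$, scaling a test sequence $u$ gives $Q(\phi)\le Q(u)^2/F(u)$. Testing with one site and with one bond, we obtain $Q(\phi)\le D^2/\gamma$.

Suppose first that $\eta$ is small. We have $Q=D\langle(1-\xi)|\hat\phi|^2\rangle$, so Lemma III.2 gives

$$
\|\phi\|_{\ell^3}\le\|\hat\phi\|_{L^{3/2}}\le\|(1-\xi)^{-1/2}\|_{L^6}\,(Q/D)^{1/2}\le C(D/\gamma)^{1/2}.
$$

Also $\|V\phi\|_{\ell^1}\le(2N\alpha+\beta)\|\phi\|_{\ell^3}^3\le4N\gamma\|\phi\|_{\ell^3}^3$. By (1.2), it follows that

$$
(1-\xi)|\hat\phi|\le CN(D/\gamma)^{1/2}.
$$

We split the torus at $\xi=1/2$ and use $N\eta^2<1/4$:

$$
P\le\frac{2Q}D+CN^2\frac D\gamma\big\langle\xi^4(1-\xi)^{-2}\big\rangle\le\frac{CD}\gamma .
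$$

Now (3.7) gives $DP\le Q+C\eta\gamma P^2\le(1+C\eta)D^2/\gamma$. This is the upper bound in (3.4).

If $\eta$ is not small, then $N$ is bounded, and it suffices to prove $\gamma P_*\le C(N)D$. For $N\ge3$ this is Proposition III.5. For $N\le2$, take $u_n=(\ell-\max_j|n_j|)_+$ with $\ell=\lceil2\sqrt{D/\Omega}\,\rceil$. Then $Q(u)\le C\Omega\ell^{N+2}$ and $F(u)\ge c\gamma\ell^{N+4}$. Since $\Omega P\le Q(\phi)$, we conclude that

$$
\gamma P\le C\Omega(D/\Omega)^{N/2}\le CD.\qquad\diamond \tag{3.10}
$$

We recall Weinstein's inequality [6]: for $\sigma\ge2/N$ there is a constant $C_*=C_*(N,\sigma)$ such that

$$
\sum_n\rho_n^{\sigma+1}\le C_*P^\sigma(-\Delta_d\phi,\phi)\qquad\text{for all }\phi\in\ell^2. \tag{3.11}
$$

**Corollary III.7.** *A. Let $\sigma=1$. Up to absolute constant factors, $\gamma P_*$ equals $\sqrt{\Omega D}$ for $N=1$ and $D$ for every $N\ge2$.*

*B. Let $\sigma\ge1$ and $N\ge3$. The threshold $P_{\rm th}=\inf_{\Omega>0}P_*$ satisfies*

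$$
1-\sqrt{\frac3{N+1}}\le\frac{\Phi(P_{\rm th})}{2N\epsilon}\le1+CN^{-1/3}.
$$

*For $\sigma=1$, the term $N^{-1/3}$ can be replaced by $N^{-1/2}$.*

**Proof:** A. The upper bounds are (3.10) and (3.4). For $N=1$, (3.1) and (3.2) give $\gamma P\ge D(1-q)/2\ge D\varsigma/4$. For $N\ge3$, use (3.2). For $N=2$, (3.11) gives $Q=F\le8\gamma C_*PQ/\epsilon$, and we combine this with $\gamma P\ge\Omega$.

B. Use (3.2) for the lower bound, and let $\Omega\to0$ in (3.3) and (3.4) for the upper bounds. $\diamond$

**Remark III.8.** (Size of the lattice.) The dependence of the bounds on $K$ is left open in [1]. For $\sigma=1$ and small $\eta$, the estimate (3.4) holds on every box, uniformly in $K$. Indeed, the ground state of the box exists by compactness. The sequence $(D-\epsilon A)\phi$ equals $V\phi$ inside the box, is nonpositive outside, and has a nonnegative sum. Its $\ell^1$ norm is thus at most $2\|V\phi\|_{\ell^1}$, and the rest of the proof is unchanged.

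## IV. Study of sharpness

### A. The error terms

**Proposition IV.1.** *Let $\eta$ be small.*

*A. If $\beta=0$, then $\Phi(P_*)/D\le1-\sqrt2\,\eta+C\eta^2$ in every dimension.*

*B. If $\sigma>1$, $N=1$ and $\alpha=\beta=D=1$, then $\Phi(P_*)/D\ge1+c\eta^{2/3}$.*

**Proof:** A. Consider the breather of Case 2 in Proposition III.4, with $\alpha=2$. Test $(1-V)\phi=B\phi$ with $\delta_0$ and with $\zeta$. Since $B\delta_0=\sqrt2\,\eta\zeta$ and $\|B\zeta\|+\|r\|=O(\eta)$, we find

$$
(1-2t)\sqrt s=\eta\sqrt{2t},\qquad (1-2s)\sqrt t=\eta\sqrt{2s}+O(\eta^2).
$$

As $s,t=1/2+O(\eta)$, this gives $P=1-\sqrt2\,\eta+O(\eta^2)$.

B. Here $\eta=\epsilon$. Suppose that a breather has $P\le1+\theta$, where $\theta\ge\eta$ is small. By (3.7) and Lemma II.1,

$$
1-C\eta\le\lambda\le P_2+\max_{n\in X_1}\rho_n^\sigma\le P_2+P_1^\sigma .
$$

The convex function $P-t+t^\sigma$ is at most $1-c$ at $t=P/2$ and at most $1+C\theta$ at $t=P$. Hence $P_2=O(\theta)$. It follows that one site, say $0$, has $\rho_0=1+O(\theta)$, and that all other sites together carry power $O(\theta)$.

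At the site $n=1$ we then have $V_1=1+O(\theta)$. Equation (1.2) gives

$$
\epsilon/2\le\epsilon|\phi_0+\phi_2|=|1-V_1|\,|\phi_1|\le C\theta^{3/2}.
$$

This fails for $\theta=c\eta^{2/3}$ with $c$ small. Thus $P_*\ge1+c\eta^{2/3}$, and the claim follows from $\Phi(P_*)\ge P_*^\sigma$. $\diamond$

Hence the lower error in (3.3) and the order $\epsilon\sqrt N$ in (1.4) are optimal. So is the exponent $2/3$, for every $\sigma>1$.

### B. The one-dimensional lattice at the band edge

The continuum limit used below is classical; see [12] for $\alpha=0$. Here it is applied to all breathers of small power.

**Proposition IV.2.** *Let $N=1$, $\alpha>0$ and $\sigma\ge1$. Put $g=2\alpha+\beta$ if $\sigma=1$, and $g=2\alpha$ if $\sigma>1$. As $\Omega\to0$ with the other parameters fixed,*

$$
P_*=\frac{4\sqrt{\epsilon\Omega}}g\,(1+o(1)).
$$

**Proof:** Constants may now depend on the fixed parameters. Put $h=\sqrt{\Omega/\epsilon}$ and $\phi_n=\sqrt\Omega\,u(nh)$, with $u$ piecewise linear. Let $p=P/\sqrt{\epsilon\Omega}$. Then, with norms in $L^2(\mathbb R)$,

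$$
\|u\|^2\le p,\qquad Q=\Omega\sqrt{\epsilon\Omega}\,\big(p+\|u'\|^2\big).
$$

Consider breathers with $\Omega\to0$ and $p$ bounded. The identity $Q=F$ gives

$$
p+\|u'\|^2\le Cp\max|u|^2\le Cp^{3/2}\|u'\| .
$$

Thus $u$ is bounded in $H^1$ and $\max|u|\ge c$. After translations, a subsequence converges weakly in $H^1$ and locally uniformly. By (1.2), its limit is a nonzero solution of $-U''+U=g|U|^2U$. Up to phase and translation, $U=\sqrt{2/g}\,\operatorname{sech}x$. Hence

$$
\liminf p\ge\|U\|^2=4/g,\qquad \liminf\|u'\|\ge\|U'\| .
$$

For the upper bound, take the ground states of Lemma III.6. For any $\theta>1$, the sequence $\theta\sqrt\Omega\,U(nh)$ is admissible when $\Omega$ is small. Since $Q=F\le2I$ for the ground state, letting $\theta\downarrow1$ gives

$$
\limsup\big(p+\|u'\|^2\big)\le g\int U^4=\|U\|^2+\|U'\|^2 .
$$

The preceding paragraph therefore applies to the ground states, and $\limsup p\le4/g$. $\diamond$

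### C. Comparison with the earlier estimates

Take $N=\sigma=\alpha=\beta=\epsilon=\Omega=1$, one of the parameter sets of [1]. On $\mathbb Z$, (1.3) gives $P\ge1/3$. Theorem II.2 gives $P\ge1$, and the closed formulas (3.1) and (3.2) give $P>1.22$.

For $\sigma\ge2/N$, Theorem III.2 of [1] states the further bound

$$
2\alpha NP+\beta P^\sigma\ge\Omega+\epsilon/C_* .
$$

Proposition IV.2 shows that this fails for $N=1$ and small $\Omega$. Its derivation multiplies an inequality by $\beta-\epsilon/(C_*P^\sigma)$, which may be negative. The cut-off estimate of [1, Proposition IV.1] also stays positive as $\Omega\to0$, so it cannot be a lower bound on $\mathbb Z$ for all parameters.

In any dimension, a one-site test in (3.11) gives $1/C_*\le2N$. The lower bound on $P$ supplied by the last displayed inequality is therefore at most $D/(2\alpha N)$. This stays bounded as $N\to\infty$, while $P_*\to\infty$ by Corollary III.7.

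## V. Conclusions

The function $\Phi$ gives the optimal coupling-independent bound on the power of breathers with nonlinear hopping, for all exponents and dimensions. The equation $\Phi(P)=\Omega+2N\epsilon$ gives the least power asymptotically whenever $\Omega/\epsilon$ or $N$ is large. For the cubic lattice, the least power is now known within absolute constant factors for all parameters, and with an additive error of optimal order.

We have not computed the constants in the upper bounds. When $\eta$ is not small, matching uniform bounds are not obtained here for $\sigma<1$, nor for $\sigma>1$ with $N\le2$. The case $\alpha\beta<0$ is also left for future work.

## References

[1] N. I. Karachalios, B. Sánchez-Rey, P. G. Kevrekidis and J. Cuevas, *Breathers for the discrete nonlinear Schrödinger equation with nonlinear hopping*, arXiv:1104.1656.

[2] P. G. Kevrekidis, *The Discrete Nonlinear Schrödinger Equation*, Springer, 2009.

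[3] M. Cheng, *Solitary wave of the Schrödinger lattice system with nonlinear hopping*, arXiv:1312.0074.

[4] J. Cuevas, J. C. Eilbeck and N. I. Karachalios, *Thresholds for breather solutions on the discrete nonlinear Schrödinger equation with saturable and power nonlinearity*, arXiv:nlin/0609023.

[5] S. Flach, K. Kladko and R. S. MacKay, *Energy thresholds for discrete breathers in one-, two- and three-dimensional lattices*, Phys. Rev. Lett. **78** (1997), 1207.

[6] M. I. Weinstein, *Excitation thresholds for nonlinear localized modes on lattices*, Nonlinearity **12** (1999), 673.

[7] J. Cuevas, N. I. Karachalios and F. Palmero, *Lower and upper estimates on the excitation threshold for breathers in discrete nonlinear Schrödinger lattices*, J. Math. Phys. **50** (2009), 112705.

[8] T. S. Motzkin and E. G. Straus, *Maxima for graphs and a new proof of a theorem of Turán*, Canad. J. Math. **17** (1965), 533.

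[9] R. S. MacKay and S. Aubry, *Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators*, Nonlinearity **7** (1994), 1623.

[10] D. Hennig and N. I. Karachalios, *Existence of exponentially spatially localised breather solutions for lattices of nonlinearly coupled particles: Schauder's fixed point theorem approach*, arXiv:2105.00745.

[11] R. Carretero-González, P. G. Kevrekidis, B. A. Malomed and D. J. Frantzeskakis, *Three-dimensional nonlinear lattices: from oblique vortices and octupoles to discrete diamonds and vortex cubes*, arXiv:cond-mat/0501680.

[12] M. Jenkinson and M. I. Weinstein, *On-site and off-site bound states of the discrete nonlinear Schrödinger equation and the Peierls–Nabarro barrier*, arXiv:1405.3892.

[13] H. Brezis and E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. **88** (1983), 486.
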